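\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\title{Minors and the approximation of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

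\begin{document}

\begin{abstract}
A poset has dimension at most $d$ if it embeds into $\mathbb{R}^d$ ordered coordinatewise.
We show that dimension can be approximated within a polylogarithmic factor, in quasi-polynomial time, whenever the cover graph excludes a fixed minor.
Given an $n$-element poset $P$ with a $K_t$-minor-free cover graph, our deterministic algorithm finds an embedding of $P$ in dimension at most $60\lceil\log_2 n\rceil^2\dim(P)$ in time $2^{\Oh(t^4\log^7 n)}$.
The previous algorithms, for planar diagrams and for planar cover graphs, measure their output against a standard example.
This cannot work here: already for bounded treewidth, the dimension may be polynomial in $n$ while all standard examples have logarithmic order.
We also show that approximating dimension within $n^{1/2-\eps}$ is \textsf{NP}-hard for cover graphs of maximum degree $3$.
Hence, unless \textsf{NP} has quasi-polynomial-time algorithms, a class of cover graphs closed under topological minors admits a polylogarithmic approximation in quasi-polynomial time if and only if it excludes a minor.
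\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All posets in this paper are finite, and $\log$ has base $2$.
The \emph{dimension} $\dim(P)$ of a poset $P$, introduced by Dushnik and Miller~\cite{DM41}, is the smallest $d\ge1$ for which $P$ embeds into $\mathbb{R}^d$ with the coordinatewise order.

Dimension is among the hardest parameters to compute.
Yannakakis~\cite{Y82} proved that it is \textsf{NP}-hard.
Chalermsook, Laekhanukit, and Nanongkai~\cite{CLN13} proved that on $n$-element posets it has no polynomial-time $n^{1-\eps}$-approximation unless $\mathsf{NP}=\mathsf{ZPP}$.
Recently, Blake, Hodor, Micek, Seweryn, and Trotter obtained positive results under planarity assumptions.
In polynomial time, they embed $P$ in dimension $\Oh(\dim(P)^8)$ if its cover graph is planar~\cite{PD1}, and in dimension $96\dim(P)+672$ if a planar diagram is given~\cite{PD2}.
Both proofs depend on a drawing in the plane.
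We show that a polylogarithmic approximation needs only an excluded minor.

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm that, given an integer $t\ge3$ and a poset $P$ on $n\ge2$ elements with a $K_t$-minor-free cover graph, computes in time $2^{\Oh(t^4\log^7 n)}$ an embedding of $P$ into $\mathbb{R}^d$ with
\[d\le 60\lceil\log n\rceil^2\dim(P).\]
\end{theorem}

The ratio depends neither on $t$ nor on $\dim(P)$, and the running time stays quasi-polynomial when $t$ is polylogarithmic in $n$.
We know of no earlier subpolynomial ratio for $K_t$-minor-free cover graphs, for any $t\ge6$.
For planar diagrams, the algorithm of~\cite{PD2} remains better in both time and ratio.
We do not know whether polynomial time or a constant ratio can be achieved for every excluded minor.

The next result shows that excluding a topological minor is not enough.

\begin{theorem}\label{thm:hard}
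For every $\eps\in(0,1/2)$, it is \textsf{NP}-hard to approximate within a factor of $n^{1/2-\eps}$ the dimension of $n$-element posets whose cover graphs have maximum degree at most $3$.
\end{theorem}

A graph of maximum degree at most $3$ that is a minor of $G$ is also a topological minor of $G$~\cite[Chapter~1]{Diestel}.
So if a class is closed under topological minors and excludes no minor, then it contains all graphs of maximum degree at most $3$.
The two theorems therefore give a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\calC$ be a class of graphs closed under topological minors, and consider $n$-element posets with cover graphs in $\calC$.
If $\calC$ excludes some graph as a minor, then their dimension has a quasi-polynomial-time $\Oh(\log^2 n)$-approximation.
Otherwise, approximating it within $n^{1/2-\eps}$ is \textsf{NP}-hard for every $\eps\in(0,1/2)$.
\end{corollary}

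Let us explain why Theorem~\ref{thm:algo} calls for a method different from the planar one.
For $s\ge2$, the \emph{standard example} $S_s$ has elements $a_1,\dots,a_s,b_1,\dots,b_s$, and its only strict comparabilities are $a_i<b_j$ for $i\ne j$.
It has dimension $s$.
Let $\se(P)$ be the largest $s$ such that $S_s$ is a subposet of $P$, or $1$ if there is none.
A class of posets is \emph{$\dim$-bounded} if $\dim$ is bounded on it by a function of $\se$.
Kelly~\cite{K81} showed that planar diagrams contain arbitrarily large standard examples, and the guarantees of~\cite{PD1,PD2} come from proving that planar posets are $\dim$-bounded.
Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW24} proved $\dim$-boundedness for cover graphs of bounded treewidth.
For an arbitrary excluded minor, Walczak~\cite{W17} bounded dimension in terms of height, and $\dim$-boundedness was conjectured in~\cite{PD1}.

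We neither use nor prove this conjecture.
In fact, no bound in terms of $\se$ can yield a subpolynomial ratio, as a simple example shows.
It is in the spirit of a construction of Felsner and Trotter~\cite{FT00}.

\begin{proposition}\label{prop:gap}
For every $h\ge1$, there is a poset $F_h$ on $3^{h+1}-1$ elements whose cover graph has treewidth at most $7$, such that $\dim(F_h)\ge(3/2)^h$ and $\se(F_h)\le3h+3$.
\end{proposition}

Our algorithm does not look for an obstruction.
It competes directly with an optimal linear extension.
A set of ordered incomparable pairs is \emph{reversible} if some linear extension puts $b$ before $a$ for each of its pairs $(a,b)$.
Theorem~\ref{thm:algo} follows from the next statement.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm with the following specification.
It is given $t\ge3$, a poset $P$ on $n\ge2$ elements with a $K_t$-minor-free cover graph, and a set $I$ of incomparable pairs of $P$.
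In time $2^{\Oh(t^4\log^7 n)}$, it finds a reversible subset of $I$ whose size is within a factor of $42\lceil\log n\rceil$ of the maximum.
\end{theorem}

The proof borrows from approximation schemes for packing problems.
Adamaszek and Wiese~\cite{AW13} recurse on balanced cuts that destroy little of an optimal solution, and Har-Peled~\cite{HP14} finds such cuts from a random sample of that solution.
Closest to our setting, Pilipczuk, van Leeuwen, and Wiese~\cite{PLW18} carry this out in planar graphs, using the Voronoi separators of Marx and Pilipczuk~\cite{MP15}.
Here the solution is a linear order, the two elements of a pair may lie anywhere in the graph, and there is no drawing.
We use a Voronoi diagram defined by positions in a linear extension instead of by distances, and a separator lemma adapted to it.
The graph minor structure theorem is not needed.

\section{Outline of the paper}\label{sec:outline}

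The only external result used for Theorems~\ref{thm:algo} and~\ref{thm:main} is the bound on the average degree of $K_t$-minor-free graphs.
Notation is fixed in Section~\ref{sec:prelim}.
In Section~\ref{sec:reduction}, we derive Theorem~\ref{thm:algo} from Theorem~\ref{thm:main} by greedy covering.
We also replace linear extensions with \emph{potentials}, that is, order-preserving maps $\psi\colon P\to\{0,\dots,n\}$.
A potential reverses $(a,b)$ if $\psi(b)<\psi(a)$.
This leaves the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Maximum Reversal}\\
\textbf{Input:} An integer $t$, a poset $P$ with a $K_t$-minor-free cover graph, and a set $I$ of incomparable pairs.\\
\textbf{Output:} A potential reversing as many pairs of $I$ as possible.
\end{minipage}}
\medskip

If we knew an optimal potential $\psi$ on a balanced separator of the cover graph, we could extend it to the two sides independently.
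But separators may have polynomial size, so these values cannot be guessed.
Instead, we guess $\psi$ on a sample of polylogarithmic size, and let $\varphi$ be the least potential consistent with the guess.

Consider a pair $(a,b)$ reversed by $\psi$.
To raise the value at $a$ from $\varphi(a)$ to $\psi(a)$, we must change $\varphi$ on the set
\[\{v : a\le v \text{ and } \varphi(v)<\psi(a)\},\]
which we call a \emph{wake}.
If the wake avoids a separator, then the pair can still be reversed after we fix the potential to be $\varphi$ on that separator.
So we need a balanced separator, computable from $\varphi$, that meets few wakes.

Section~\ref{sec:tools} provides it.
For a suitable sample, every element lies in very few wakes, and $\varphi$ takes few values on an average wake (Lemma~\ref{lem:sampling}).
Call a path a \emph{link} if it is a single edge or an increasing path on which $\varphi$ is constant.
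The first property implies that a link, however long, meets very few wakes.
The second implies that an average wake has small diameter when distance is counted in links.
Lemma~\ref{lem:separator} deletes polylogarithmically many links so that what remains has many consecutive distance layers, each of which completes a balanced separator.
One of these layers meets few wakes.

In Section~\ref{sec:proof}, we recurse on both sides of the separator.
The recursive calls ignore the pairs that do not lie within one side.
Two explicit potentials take care of these pairs: each is as large as possible on one side and as small as possible on the other.
Taking the best of the three candidates essentially adds $2$ to the approximation ratio, and there are $\Oh(\log n)$ levels of recursion.

Theorem~\ref{thm:hard} and Proposition~\ref{prop:gap} are proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

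We write $[k]=\{1,\dots,k\}$ and $\NN=\{0,1,2,\dots\}$.

\subsection{Graphs}
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.
Two disjoint sets are \emph{adjacent} if some edge joins them.
A \emph{clique model} is a family of disjoint, pairwise adjacent, connected sets.
Thus, a graph is $K_t$-minor-free exactly when all its clique models have fewer than $t$ members.
We use a weak form of the theorem of Kostochka~\cite{Ko84} and Thomason~\cite{Th84}.

\begin{theorem}[\cite{Ko84,Th84}]\label{thm:density}
There is a positive integer $c$ such that for every $t\ge3$, every $K_t$-minor-free graph has average degree at most $ct^2-1$.
\end{theorem}

\subsection{Posets and dimension}
The \emph{cover graph} of a poset $P$ has the elements of $P$ as vertices, and has an edge $uv$ whenever $u<v$ and no element lies strictly between them.
A \emph{witnessing path} is a path $v_0\cdots v_k$ of the cover graph with $v_0<\dots<v_k$.
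We have $u\le v$ if and only if there is a witnessing path from $u$ to $v$.

Let $\Inc(P)$ be the set of ordered incomparable pairs.
For $I\subseteq\Inc(P)$, let $\dim_P(I)$ be the least $d\ge1$ such that $I$ is a union of $d$ reversible sets.
It is standard that $\dim(P)=\dim_P(\Inc(P))$, see~\cite{PD2}.
Given $d\ge1$ linear extensions that together reverse all of $\Inc(P)$, we embed $P$ into $\mathbb{R}^d$ by sending each element to the vector of its positions.

\section{Reduction to a single linear extension: potentials}\label{sec:reduction}

In Sections~\ref{sec:reduction}--\ref{sec:proof}, we fix $t\ge3$, a poset $P$ on $n\ge2$ elements whose cover graph $G$ is $K_t$-minor-free, and a set $I\subseteq\Inc(P)$.
We put
\[\ell=\lceil\log n\rceil\qquad\text{and}\qquad\Delta=ct^2,\]
where $c$ is the constant from Theorem~\ref{thm:density}.

A \emph{potential} is a map $\psi\colon V(G)\to\{0,\dots,n\}$ such that $u\le v$ in $P$ implies $\psi(u)\le\psi(v)$.
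It suffices to check this condition on the edges of $G$.
A potential $\psi$ \emph{reverses} $(a,b)$ if $\psi(b)<\psi(a)$.
Inequalities between potentials and maxima of potentials are taken pointwise.

\begin{obs}\label{obs:potential}
A set $J\subseteq\Inc(P)$ is reversible if and only if some potential reverses all its pairs.
Given such a potential, a linear extension reversing $J$ can be found in polynomial time.
\end{obs}
\begin{proof}
Positions in a linear extension form a potential.
Conversely, sort the elements by potential and break ties according to any linear extension of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo} assuming Theorem~\ref{thm:main}]
We cover an arbitrary $I\subseteq\Inc(P)$.
Let $d=\dim_P(I)$.
Repeatedly apply Theorem~\ref{thm:main} to the set $I'$ of pairs not yet covered.
Since $I'$ has a reversible subset of size at least $|I'|/d$, each round covers at least $|I'|/(42\ell d)$ pairs.
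After $60\ell^2d$ rounds, fewer than $n^2e^{-60\ell/42}\le1$ pairs remain.
Now take $I=\Inc(P)$, and output one linear extension if this set is empty.
\end{proof}

If $Q$ is a subposet of $P$, then every linear extension of $Q$ extends to one of $P$, so $\dim_P(\Inc(Q))=\dim(Q)$.
Hence, given $P$, the same algorithm approximates the dimension of any of its subposets within $60\ell^2$.

\section{Sampling and separating in a cover graph}\label{sec:tools}

\subsection{Seeds, cells, and wakes}
A \emph{seed} is a pair $(x,\theta)\in V(G)\times[n]$.
We call $\theta$ its \emph{value}, and we say that the seed is \emph{below} $v$ if $x\le v$ in $P$.
A set $Z$ of seeds defines the potential
\[\varphi_Z(v)=\max\bigl(\{0\}\cup\{\theta : (x,\theta)\in Z \text{ and } x\le v\}\bigr).\]
Fix a linear order on all seeds in which seeds of larger value come later.
If some seed of $Z$ is below $v$, then the last such seed is the \emph{owner} of $v$ in $Z$.
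The \emph{cell} of $z\in Z$ is the set of elements that $z$ owns; it may be empty.
The potential $\varphi_Z$ is constant on each cell, and it is zero outside the cells.
When a new seed is added to $Z$, each element either keeps its status or moves to the cell of the new seed.

The \emph{cell graph} of $Z$ has the nonempty cells as vertices, with edges between cells that are adjacent in $G$.

\begin{obs}\label{obs:cells}
Every nonempty cell is connected in $G$.
Consequently, the degrees in the cell graph of $Z$ sum to at most $(\Delta-1)|Z|$.
\end{obs}
\begin{proof}
Let $z=(x,\theta)$ own $v$, and let $u$ lie on a witnessing path from $x$ to $v$.
Then $z$ is below $u$, and every seed below $u$ is below $v$.
So $z$ owns $u$.
It follows that the cell graph is a minor of $G$, and Theorem~\ref{thm:density} applies.
\end{proof}

The \emph{wake} of a seed $z=(x,\theta)$ with respect to $Z$ is
\[W_Z(z)=\{v : x\le v \text{ in } P \text{ and } \varphi_Z(v)<\theta\}.\]
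This is exactly the set on which $\varphi_{Z\cup\{z\}}$ differs from $\varphi_Z$.
Let $k_Z(z)$ be the number of cells of $Z$ that meet $W_Z(z)$.

The proof of the next lemma uses random sampling in the style of Clarkson and Shor~\cite{CS89}, and backwards analysis~\cite{Se93}.

\begin{lemma}\label{lem:sampling}
Let $Z_0$ be a set of seeds, let $\mu$ be a probability distribution on seeds, and let $r$ be a positive integer.
One can add to $Z_0$ at most $2r$ seeds from the support of $\mu$ so that the resulting set $Z$ satisfies the following, where $z$ is drawn from $\mu$:
\begin{enumerate}[label=\textup{(z\arabic*)}]
\item\label{z1} $\Pr[v\in W_Z(z)]\le3\ell/r$ for every $v\in V(G)$;
\item\label{z2} $\EE[k_Z(z)]\le2\Delta\,(|Z_0|/r+2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $z_1,\dots,z_{2r}$ independently from $\mu$.
Let $Z_j=Z_0\cup\{z_1,\dots,z_j\}$, let $k_j=k_{Z_{j-1}}(z_j)$, and let $N=|Z_0|+2r$.

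Let $e_j$ be the number of seeds whose cell is nonempty in $Z_{j-1}$ and empty in $Z_j$.
An empty cell stays empty, so $\sum_je_j\le N$.
For $i\in[j]$, define $g_{j,i}$ as follows.
If $z_i\notin Z_0$, the seed $z_i$ occurs only once among $z_1,\dots,z_j$, and its cell in $Z_j$ is nonempty, then $g_{j,i}$ is the degree of this cell in the cell graph of $Z_j$.
Otherwise, $g_{j,i}=0$.

We claim that $k_j\le e_j+g_{j,j}$.
If $z_j\in Z_{j-1}$, then its wake is empty and $k_j=0$.
Otherwise, the whole wake $W_{Z_{j-1}}(z_j)$ moves to the cell of $z_j$.
Consider a cell of $Z_{j-1}$ that meets this wake and does not become empty.
It is connected, and it loses a nonempty proper subset to $z_j$.
Hence, what remains of it is adjacent to the cell of $z_j$.
This proves the claim.

By symmetry, $g_{j,1},\dots,g_{j,j}$ have the same expectation.
By Observation~\ref{obs:cells}, their sum is at most $(\Delta-1)N$.
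Thus, $\EE[g_{j,j}]\le(\Delta-1)N/r$ for $j>r$, and
\[\sum_{j=r+1}^{2r}\EE[k_j]\le N+(\Delta-1)N=\Delta N.\]
Fix $j\in\{r+1,\dots,2r\}$ with $\EE[k_j]\le\Delta N/r$, and let $Z=Z_{j-1}$.
Since $z_j$ is independent of $Z$, Markov's inequality shows that $Z$ violates~\ref{z2} with probability at most $1/2$.

For~\ref{z1}, let $\delta=3\ell/r$ and fix $v\in V(G)$.
If the seeds below $v$ have total probability at most $\delta$, there is nothing to prove.
Otherwise, list them in nonincreasing order of value, and let $Y$ be the shortest prefix of the list with $\mu(Y)\ge\delta$.
Suppose that $Z$ meets $Y$.
Then $\varphi_Z(v)$ is at least the value of the last seed of $Y$.
So every seed whose wake contains $v$ comes earlier in the list than that seed, and these seeds have total probability less than $\delta$.
As $Z$ contains $z_1,\dots,z_r$, it misses $Y$ with probability at most $e^{-\delta r}=e^{-3\ell}\le1/(4n)$.
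Summing over $v$, we see that $Z$ violates~\ref{z1} with probability at most $1/4$.
Hence, some outcome satisfies both conditions.
\end{proof}

\subsection{Links and separators}
Let $\varphi$ be a potential and let $C\subseteq V(G)$.
A \emph{link} of $(C,\varphi)$ is a path in $G[C]$ that either has at most one edge or is a witnessing path on which $\varphi$ is constant.
For $U\subseteq C$, a \emph{$j$-walk in $U$} is a walk in $G[U]$ that is a concatenation of at most $j$ links, each traversed in either direction.
A single vertex is a $0$-walk.
Subpaths of links are links, so subwalks of $j$-walks are $j$-walks.
For given $U$ and $j$, the pairs of vertices joined by a $j$-walk in $U$ can be found in polynomial time.

Counting monotone paths instead of edges goes back to Thorup~\cite{Th04} and to the unfoldings of Streib and Trotter~\cite{ST14}.
The proof of the next lemma adapts the separator algorithms of Alon, Seymour, and Thomas~\cite{AST90} and of Plotkin, Rao, and Smith~\cite{PRS94}.
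The difference is that our algorithm does not know which layers are expensive to cut.
It therefore keeps a thick buffer, any layer of which can be used later.

\begin{lemma}\label{lem:separator}
Let $\varphi$ be a potential, let $C\subseteq V(G)$ with $m=|C|\ge2$, and let $R$ be a positive integer.
In time polynomial in $n$ and $R$, one can compute a set $S\subseteq C$ and a function $\lambda\colon C\setminus S\to\NN\cup\{\infty\}$ such that
\begin{enumerate}[label=\textup{(s\arabic*)}]
\item\label{s1} $S$ is covered by at most $2t^2\ell R$ links;
\item\label{s2} if a $j$-walk in $C\setminus S$ joins $u$ and $v$, then $\lambda(v)\le\lambda(u)+j$;
\item\label{s3} each of the sets $\{v:\lambda(v)\le R\}$ and $\{v:\lambda(v)>0\}$ has size at most $9m/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a clique model $T_1,\dots,T_s$ in $G[C]$, with union $S$, and two sets $A,F\subseteq C$.
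Initially, all of them are empty.
The invariants are:
\begin{enumerate}[label=\textup{(i\arabic*)}]
\item\label{i1} each $T_i$ is covered by at most $2t\ell R$ links, and $A\cap S=\emptyset$;
\item\label{i2} $|F|\le|A|$ and $|A\cup F|\le7m/10$;
\item\label{i3} every vertex joined to $A$ by an $R$-walk in $C\setminus S$ lies in $A\cup F$.
\end{enumerate}
Note that always $s<t$.

While $|A\cup S|<m/10$, we perform the following step.
Let $U=C\setminus(A\cup S)$ and pick $v\in U$.
For $Y\in\{\{v\},T_1,\dots,T_s\}$, let $N_j(Y)$ be the set of vertices joined to $Y$ by a $j$-walk in $U\cup Y$.

\smallskip
\emph{Case 1: $N_{\ell R}(\{v\})$ meets $N_{\ell R}(T_i)$ for every $i\in[s]$.}
For each $i$, take a $2\ell R$-walk in $U\cup T_i$ from $v$ to $T_i$, and stop it just before it first enters $T_i$.
Let $T_{s+1}$ consist of $v$ and the vertices of these walks.
This is a connected subset of $U$, it is adjacent to each $T_i$, and it is covered by at most $2t\ell R$ links.
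We add it to the model.
Since only $S$ grows, the invariants are preserved.

\smallskip
\emph{Case 2: $N_{\ell R}(\{v\})$ and $N_{\ell R}(T_i)$ are disjoint for some $i$.}
Choose $Y\in\{\{v\},T_i\}$ with $|N_{\ell R}(Y)|\le m/2$.
There is $j\in\{0,R,\dots,(\ell-1)R\}$ with
\[|N_{j+R}(Y)|\le2|N_j(Y)|,\]
since otherwise $|N_{\ell R}(Y)|>2^\ell\ge m$.
If $Y=T_i$, we remove $T_i$ from the model.
The new sets are
\[A'=A\cup N_j(Y),\qquad F'=F\cup\bigl(N_{j+R}(Y)\setminus N_j(Y)\bigr),\qquad S'=S\setminus Y.\]
We have $Y\subseteq N_j(Y)\subseteq U\cup Y$, so $N_j(Y)$ is disjoint from $A$ and from $S'$.
This gives~\ref{i1} and $|F'|\le|A'|$.
Moreover, $|A'\cup F'|\le2|A|+m/2\le7m/10$, so~\ref{i2} holds.

For~\ref{i3}, consider an $R$-walk in $C\setminus S'$ from $x\in A'$ to a vertex $u$.
By shortening it, we may assume that it does not return to $A'$.
Since $A\cup S\subseteq A'\cup S'$, all its vertices after the first lie in $U$.
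If $x\in A$, then the walk avoids $S$, so $u\in A\cup F$.
If $x\in N_j(Y)$, then $u\in N_{j+R}(Y)$.
In both cases, $u\in A'\cup F'$.

\smallskip
Every step increases $2|A|+|S|$, so the process ends after at most $2m$ steps, with $|A\cup S|\ge m/10$.
For $u\in C\setminus S$, let $\lambda(u)$ be the least $j$ such that a $j$-walk in $C\setminus S$ joins $A$ to $u$, or $\infty$ if there is none.
Then~\ref{s1} follows from~\ref{i1}, and~\ref{s2} follows from the definition.
The set $\{u:\lambda(u)>0\}$ is disjoint from $A\cup S$.
By~\ref{i3}, the set $\{u:\lambda(u)\le R\}$ is contained in $A\cup F$.
This gives~\ref{s3}.
\end{proof}

For $S$ and $\lambda$ computed by the lemma, and for $\rho\in[R]$, let
\[C_1=\{v:\lambda(v)<\rho\},\qquad X=S\cup\{v:\lambda(v)=\rho\},\qquad C_2=\{v:\lambda(v)>\rho\}.\]
We call the $R$ triples $(C_1,X,C_2)$ obtained in this way the \emph{cuts} of $(C,\varphi)$.
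Each is a partition of $C$, possibly with empty parts.
Since edges are links, \ref{s2} implies that $G$ has no edge between $C_1$ and $C_2$.
By~\ref{s3}, both $C_1$ and $C_2$ have size at most $9|C|/10$.

\section{The proof}\label{sec:proof}

We now prove Theorem~\ref{thm:main}.
Set
\[D=7\ell,\qquad R=34\Delta D^2,\qquad r=24t^2\ell^2DR.\]
All cuts are taken with this value of $R$.

\subsection{Subproblems}
For $C\subseteq V(G)$ and a set $Z$ of seeds, let $\calP(C,Z)$ be the set of potentials $\psi$ such that
\[\psi\ge\varphi_Z\qquad\text{and}\qquad\psi(v)=\varphi_Z(v)\ \text{ for every } v\notin C.\]
This set contains $\varphi_Z$ and is closed under taking maxima.
Let $\val_C(\psi)$ be the number of pairs in $I\cap(C\times C)$ reversed by $\psi$, and let
\[\opt(C,Z)=\max\{\val_C(\psi):\psi\in\calP(C,Z)\}.\]
By Observation~\ref{obs:potential}, $\opt(V(G),\emptyset)$ is the maximum size of a reversible subset of $I$.
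Define
\[\tau_{C,Z}(v)=\min\bigl(\{n\}\cup\{\varphi_Z(u): u\notin C\text{ and } v\le u \text{ in } P\}\bigr).\]

\begin{obs}\label{obs:top}
$\tau_{C,Z}$ is the greatest element of $\calP(C,Z)$.
\end{obs}
\begin{proof}
The set in the definition shrinks as $v$ increases, so $\tau_{C,Z}$ is a potential.
Since $\varphi_Z$ is a potential, we have $\tau_{C,Z}\ge\varphi_Z$, with equality outside $C$.
Finally, if $\psi\in\calP(C,Z)$, $v\le u$, and $u\notin C$, then $\psi(v)\le\psi(u)=\varphi_Z(u)$.
\end{proof}

A set $Z$ of seeds is an \emph{extension} of $(C,Z_0)$ if $Z_0\subseteq Z$, $|Z\setminus Z_0|\le2r$, and $\varphi_Z=\varphi_{Z_0}$ outside $C$.
In this case,
\begin{equation}\label{eq:nested}
\calP(C',Z)\subseteq\calP(C,Z_0)\qquad\text{for every } C'\subseteq C.
\end{equation}

\subsection{A cheap cut}

\begin{lemma}\label{lem:step}
Let $C\subseteq V(G)$ with $|C|\ge2$, and let $Z_0$ be a set of at most $2r(D-1)$ seeds.
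There are an extension $Z$ of $(C,Z_0)$ and a cut $(C_1,X,C_2)$ of $(C,\varphi_Z)$ such that
\[\Bigl(1-\frac1D\Bigr)\opt(C,Z_0)\le\sum_{i=1}^2\bigl(\opt(C_i,Z)+\val_C(\tau_{C_i,Z})\bigr).\]
\end{lemma}
\begin{proof}
Let $\psi\in\calP(C,Z_0)$ attain $\opt(C,Z_0)$, and let $J$ be the set of pairs in $I\cap(C\times C)$ that it reverses.
We may assume that $J\ne\emptyset$.
For $p=(a,b)\in J$, let $z_p=(a,\psi(a))$.
This is a seed, since $\psi(a)>\psi(b)\ge0$.
Let $\mu$ be the distribution of $z_p$ for a uniformly random $p\in J$, and let $Z$ be given by Lemma~\ref{lem:sampling}.
Write $\varphi=\varphi_Z$, $W_p=W_Z(z_p)$, and $k_p=k_Z(z_p)$.

Every seed in $Z\setminus Z_0$ has the form $(a,\psi(a))$, so $\varphi_{Z_0}\le\varphi\le\psi$.
Therefore, these three potentials agree outside $C$, and $Z$ is an extension of $(C,Z_0)$.
On $W_p$ we have $\varphi<\psi$, so $W_p\subseteq C$.
Let $S$ and $\lambda$ be computed for $(C,\varphi)$ by Lemma~\ref{lem:separator}.

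\smallskip
\emph{Few wakes meet $S$.}
If a wake meets a link, then it contains an endpoint of the link.
This is clear for links with at most one edge.
For a witnessing path on which $\varphi$ is constant, the wake contains the greatest element of the path.
Hence, by~\ref{s1} and~\ref{z1}, the fraction of pairs $p\in J$ with $W_p\cap S\ne\emptyset$ is at most
\[2\cdot2t^2\ell R\cdot\frac{3\ell}{r}=\frac1{2D}.\]

\emph{Few other wakes meet some layer.}
Let $p=(a,b)\in J$ with $W_p\cap S=\emptyset$, and let $v\in W_p$.
A witnessing path from $a$ to $v$ lies in $W_p$, and hence in $C\setminus S$.
Along this path, $\varphi$ is nondecreasing, and it takes at most $k_p+1$ values: zero, and the values on the cells that meet $W_p$.
So the path consists of at most $k_p+1$ subpaths on which $\varphi$ is constant, joined by at most $k_p$ edges.
It is thus a $(2k_p+1)$-walk in $C\setminus S$.
By~\ref{s2}, if $\lambda(v)$ is finite, then it differs from $\lambda(a)$ by at most $2k_p+1$.
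It follows that $\lambda$ takes at most $4k_p+3$ finite values on $W_p$.

By~\ref{z2} and the bound on $|Z_0|$, the average of $k_p$ over $J$ is at most $4\Delta D$.
So the average of $4k_p+3$ is at most $17\Delta D$.
Hence, there is $\rho\in[R]$ such that the fraction of pairs $p\in J$ for which $W_p$ avoids $S$ but meets $\lambda^{-1}(\rho)$ is at most
\[\frac{17\Delta D}{R}=\frac1{2D}.\]
Let $(C_1,X,C_2)$ be the cut given by $\rho$, and let $J'=\{p\in J:W_p\cap X=\emptyset\}$.
We have shown that $|J'|\ge(1-1/D)\opt(C,Z_0)$.

\smallskip
\emph{Accounting for $J'$.}
Let $\psi'=\varphi_{Z\cup\{z_p\,:\,p\in J'\}}$.
Then $\varphi\le\psi'\le\psi$.
For $(a,b)\in J'$, we have
\[\psi'(b)\le\psi(b)<\psi(a)=\psi'(a),\]
so $\psi'$ reverses every pair in $J'$.
Also, $\psi'$ differs from $\varphi$ only on the wakes $W_p$ with $p\in J'$, and hence only on $C_1\cup C_2$.

For $i\in[2]$, let $\psi_i$ agree with $\psi'$ on $C_i$ and with $\varphi$ elsewhere.
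On an edge of $G$ with no end in $C_i$, it agrees with $\varphi$.
An edge with an end in $C_i$ has no end in $C_{3-i}$, so on this edge $\psi_i$ agrees with $\psi'$.
Thus, $\psi_i$ is a potential, and $\psi_i\in\calP(C_i,Z)$.
In particular, at most $\opt(C_i,Z)$ pairs of $J'$ lie in $C_i\times C_i$.

Let $(a,b)\in J'$ lie in neither $C_1\times C_1$ nor $C_2\times C_2$.
Then there is $i\in[2]$ with $a\in C_i\cup X$ and $b\notin C_i$.
By Observation~\ref{obs:top},
\[\tau_{C_i,Z}(b)=\varphi(b)\le\psi'(b)<\psi'(a)=\psi_i(a)\le\tau_{C_i,Z}(a).\]
So $(a,b)$ is counted in $\val_C(\tau_{C_i,Z})$.
This bounds $|J'|$ by the right-hand side in the statement.
\end{proof}

\subsection{The algorithm}
Algorithm~\ref{algo} tries all extensions and all cuts.
The set $Z_0$ is itself an extension of $(C,Z_0)$, so there is always a candidate.
By~\eqref{eq:nested} and induction, every candidate in the call $\textsc{Solve}(C,Z_0)$ belongs to $\calP(C,Z_0)$.

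\begin{algorithm}[h]
\caption{}\label{algo}
\begin{algorithmic}[1]
\Function{Solve}{$C,Z_0$}
  \If{$|C|\le1$} \Return $\varphi_{Z_0}$ \EndIf
  \For{every extension $Z$ of $(C,Z_0)$}
    \For{every cut $(C_1,X,C_2)$ of $(C,\varphi_Z)$}
      \State $\sigma_1\gets\textsc{Solve}(C_1,Z)$ and $\sigma_2\gets\textsc{Solve}(C_2,Z)$
      \State record $\max(\sigma_1,\sigma_2)$, $\tau_{C_1,Z}$, and $\tau_{C_2,Z}$ as candidates
    \EndFor
  \EndFor
  \State \Return a candidate that maximizes $\val_C$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run $\textsc{Solve}(V(G),\emptyset)$ and output the pairs of $I$ reversed by the result.
They form a reversible set by Observation~\ref{obs:potential}.

Let the initial call have depth $0$.
A call $\textsc{Solve}(C,Z_0)$ of depth $j$ satisfies $|C|\le(9/10)^jn$ and $|Z_0|\le2rj$.
Since $(9/10)^7<1/2$, a call with $|C|\ge2$ has depth at most $D-1$.
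So Lemma~\ref{lem:step} applies to every such call, and all calls have depth at most $D$.

Let $\alpha_h=2h(1-1/D)^{-h}$.
We prove by induction on $h$ that every call $\textsc{Solve}(C,Z_0)$ of depth $D-h$ returns a potential $\sigma$ with
\[\opt(C,Z_0)\le\alpha_h\val_C(\sigma).\]
If $|C|\le1$, and in particular if $h=0$, then $\opt(C,Z_0)=0$.
Otherwise, consider the iteration that uses the extension and the cut from Lemma~\ref{lem:step}.
On $C_i$, we have $\sigma_{3-i}=\varphi_Z\le\sigma_i$, so $\max(\sigma_1,\sigma_2)$ agrees with $\sigma_i$ there.
As $\sigma$ is a best candidate,
\[\val_{C_1}(\sigma_1)+\val_{C_2}(\sigma_2)\le\val_C(\sigma)
\quad\text{and}\quad
\val_C(\tau_{C_i,Z})\le\val_C(\sigma)\ \text{ for } i\in[2].\]
Lemma~\ref{lem:step} and the induction hypothesis now give
\[(1-1/D)\opt(C,Z_0)\le(\alpha_{h-1}+2)\val_C(\sigma)\le(1-1/D)\,\alpha_h\val_C(\sigma).\]
This completes the induction.
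Since $D\ge7$, we have $(1-1/D)^{-D}<3$.
So the approximation ratio is at most $\alpha_D\le6D=42\ell$.

There are $n^2$ seeds, so a call considers at most $(n^2+1)^{2r}$ sets $Z$.
For each of them, it spends time polynomial in $n$ and $R$, and makes at most $2R$ recursive calls.
The total time is therefore $2^{\Oh(r\ell D)}$.
As $r=\Oh(t^4\ell^5)$, this is $2^{\Oh(t^4\log^7n)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Cover graphs of maximum degree three}
Zuckerman~\cite{Z07} proved that for every $\eps>0$, it is \textsf{NP}-hard to approximate the chromatic number of $m$-vertex graphs within $m^{1-\eps}$.
The use of graph powers to transfer such hardness to dimension is due to Chalermsook, Laekhanukit, and Nanongkai~\cite{CLN13}.
We add a construction that lowers the degree at the cost of four dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an integer $k\ge4/\eps$.
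Let $H$ be a graph with $m\ge2$ vertices and chromatic number $\chi$.
Its lexicographic power $H^k$ has vertex set $V(H)^k$.
Two distinct tuples are adjacent if their entries are adjacent in $H$ at the first coordinate where they differ.
The fractional chromatic number is multiplicative under this product~\cite[Chapter~3]{SU97}, and for $H$ it is at least $\chi/(1+\ln m)$~\cite{L75}.
Hence, the chromatic number of $H^k$ is at least $(\chi/(1+\ln m))^k$.

Identify $V(H^k)$ with $[M]$, where $M=m^k$.
Let $Q$ be the poset on the $2M^2$ elements $x_{i,j}$ and $y_{i,j}$, for $i,j\in[M]$, generated by
\[x_{i,j}<x_{i,j+1},\qquad y_{i,j}<y_{i+1,j},\qquad x_{i,j}<y_{i,j}\ \text{ if } ij\in E(H^k).\]
Its cover graph has maximum degree at most $3$.
We have $x_{i,j}\le y_{i',j'}$ if and only if $i\le i'$, $j\le j'$, and $ij'\in E(H^k)$.
We claim that
\begin{equation}\label{eq:sandwich}
\Bigl(\frac{\chi}{1+\ln m}\Bigr)^k\le\dim(Q)\le2km^2\chi^k.
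\end{equation}

The pairs $(x_{i,1},y_{M,i})$ are incomparable.
If $ij\in E(H^k)$, then $x_{i,1}<y_{M,j}$ and $x_{j,1}<y_{M,i}$, so no linear extension reverses the pairs of both $i$ and $j$.
Thus, $\dim(Q)$ is at least the chromatic number of $H^k$, which gives the first inequality.

For the second inequality, call $A\times B\subseteq[M]^2$ a \emph{rectangle} if no vertex of $A$ is adjacent in $H^k$ to a vertex of $B$.
Fix a proper $\chi$-coloring of $H$, and take the following rectangles.
\begin{itemize}
\item For each $\gamma\in[\chi]^k$, let $A=B$ consist of the tuples colored $\gamma$.
\item For each $s\in[k]$, each $\gamma\in[\chi]^{s-1}$, and each ordered pair $(u,v)$ of distinct nonadjacent vertices of $H$, consider the tuples whose first $s-1$ entries are colored $\gamma$.
Let $A$ consist of those with $s$th entry $u$, and $B$ of those with $s$th entry $v$.
\end{itemize}
There are $q\le\chi^k+km^2\chi^{k-1}$ of these rectangles, and they cover all $(i,j)\in[M]^2$ with $ij\notin E(H^k)$.
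For each of them, define a map $Q\to\{0,1\}$ that sends $x_{i,j}$ to $1$ exactly when $i\in A$, and sends $y_{i,j}$ to $0$ exactly when $j\in B$.
Add the four maps given by the table
\[\begin{array}{c|cccc}
&f_1&f_2&f_3&f_4\\\hline
x_{i,j}&i&j&-i&0\\
y_{i,j}&i&j&0&M+1-j
\end{array}\]
All $q+4$ maps preserve the generating relations.

Let $u\not\le v$ in $Q$, where $u$ has indices $(i,j)$ and $v$ has indices $(i',j')$.
We find a map $f$ with $f(u)>f(v)$.
If $i>i'$ or $j>j'$, take $f_1$ or $f_2$, respectively.
So assume $i\le i'$ and $j\le j'$.
If $v=x_{i',j'}$, then $u=y_{i,j}$ or $i<i'$, and $f_3$ works.
If $u=y_{i,j}$ and $v=y_{i',j'}$, then $j<j'$, and $f_4$ works.
If $u=x_{i,j}$ and $v=y_{i',j'}$, then $ij'\notin E(H^k)$, and the map of a rectangle containing $(i,j')$ works.
Hence, $Q$ embeds into $\mathbb{R}^{q+4}$, and~\eqref{eq:sandwich} follows.

Now suppose that $\dim(Q)\le d\le(2M^2)^{1/2-\eps}\dim(Q)$.
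By~\eqref{eq:sandwich},
\[\chi\le(1+\ln m)\,d^{1/k}\le(1+\ln m)(4k)^{1/k}m^{1-2\eps+2/k}\chi.\]
For sufficiently large $m$, the right-hand side is at most $m^{1-\eps}\chi$.
Since $Q$ is constructed in polynomial time, the statement follows from Zuckerman's theorem.
\end{proof}

\subsection{Standard examples}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take the complete ternary rooted tree with $3^h$ leaves, and label the three children of every inner node with the elements of $\mathbb{Z}_3$.
Each node counts as its own descendant.
Write $y\to z$ if, for some $\alpha\in\mathbb{Z}_3$, the nodes $y$ and $z$ are descendants of two siblings labeled $\alpha$ and $\alpha+1$, respectively.
The poset $F_h$ has elements $a_x$ and $b_x$ for every node $x$.
We have $a_y\le a_x$ and $b_x\le b_y$ when $y$ is a descendant of $x$, and $a_y<b_z$ when $y\to z$.
There are no other comparabilities.
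For each inner node, form a bag from the eight elements belonging to it and to its children.
These bags give a tree decomposition of the cover graph of width $7$.

Consider the $3^h$ incomparable pairs $(a_y,b_y)$, where $y$ is a leaf.
If $x\to y\to z\to x$, then no linear extension reverses the pairs of all of $x$, $y$, and $z$.
So the leaves of a reversible set of these pairs avoid the subtree of one child of every inner node, and there are at most $2^h$ of them.
Hence, $\dim(F_h)\ge(3/2)^h$.

Let $g(h)$ be the maximum length of a sequence of pairs of nodes $(y_i,z_i)$ such that $y_i\to z_j$ exactly when $i\ne j$.
Then $g(0)=1$.
In a sequence of length at least $2$, no node is the root.
Let $\alpha_i$ and $\beta_i$ be the labels of the children of the root that have $y_i$ and $z_i$, respectively, as descendants.
Then $\beta_i\ne\alpha_i+1$, and $\beta_j\in\{\alpha_i,\alpha_i+1\}$ for $i\ne j$.
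The indices with $\beta_i=\alpha_i+2$ have distinct values of $\alpha_i$, so there are at most three of them.
The indices with $\beta_i=\alpha_i$ all have the same value of $\alpha_i$.
Thus, $g(h)\le g(h-1)+3$, and $g(h)\le3h+1$.

Finally, consider a copy of $S_s$ in $F_h$ with $s\ge3$.
Two elements of the form $a_x$ with a common lower bound are comparable.
So at most one maximal element of the copy has this form.
Dually, at most one minimal element has the form $b_x$.
Therefore, $s\le g(h)+2\le3h+3$.
\end{proof}

\end{document}
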